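\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Sn}{\mathfrak S_n}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbf P}
\newcommand{\one}{\mathbf 1}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Tr}{Tr}

\title{Linear time mixing for semi-random transposition shuffles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
At step $t$, a semi-random transposition shuffle exchanges the card at a prescribed position $L_t$ with the card at a uniformly random position. Mossel, Peres and Sinclair asked in 2004 whether every such shuffle of $n$ cards needs order $n\log n$ steps to mix. We show that the answer is no, and we find the optimum: the smallest mixing time over all deterministic sequences $(L_t)$ is $(2+o(1))n$. It is attained by sweeping through the deck in random orders chosen in advance. After three such sweeps, the only bias left is that of the sign, which no semi-random shuffle can avoid. If the orders are kept hidden, two sweeps suffice for this. One step of the proof takes an identity used in the fixed-time approximation of Jain--Sawhney and Shang--Shen--Zeng--Zhang and applies it to the relative permutation of two independent runs of one sweep.
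\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}

This paper determines how quickly a semi-random transposition shuffle can mix. In such a shuffle, a pointer moves over the $n$ positions of a deck according to some rule. At each step, the card under the pointer is exchanged with the card at a uniformly random position. Our main result is that the best deterministic rule mixes the deck in $(2+o(1))n$ steps. This answers a question of Mossel, Peres and Sinclair \cite{MPS}.

Three rules have been studied in detail. An independent uniform pointer gives random transpositions, which have cutoff at $\frac12n\log n$ by Diaconis--Shahshahani \cite{DS}. A pointer that never moves gives star transpositions, with cutoff at $n\log n$ \cite{FOW,Dia}. A pointer that moves cyclically gives the cyclic-to-random shuffle, whose mixing time was asked for by Aldous--Diaconis \cite{AD}. Mironov \cite{Mir} used this shuffle to model the cipher RC4 and proved an upper bound of order $n\log n$. Mossel, Peres and Sinclair \cite{MPS} proved a lower bound of the same order, and showed that $O(n\log n)$ steps suffice for every rule. Saloff-Coste--Z\'u\~niga \cite{SZ} improved this to $(1+o(1))n\log n$ (see also \cite{Gan}), so the star shuffle is asymptotically the slowest.

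The opposite extreme was left open in the last section of \cite{MPS}: is there a constant $c>0$ such that every semi-random transposition shuffle needs at least $cn\log n$ steps? The authors pointed out that the answer might differ for deterministic and random rules. As a test case they proposed passing through the deck repeatedly in independent uniform orders, in both a quenched and an annealed version. To our knowledge, no rule was known to mix in $o(n\log n)$ steps.

We now fix the model. Let $L=(L_t)_{t\ge1}$ be a sequence in $[n]$, and let $R_1,R_2,\ldots$ be independent and uniform on $[n]$. Put
$$X_0=\mathrm{id},\qquad X_t=(L_t\,R_t)\,X_{t-1},$$
where $(i\,i)$ is the identity. Thus $X_t(x)$ is the position of card $x$ at time $t$. Let $\mu^L_t$ be the law of $X_t$, let $U$ be the uniform measure on $\Sn$, and set
$$d_L(t):=\dtv(\mu_t^L,U),\qquad T_n(\eps):=\min_L\,\min\{t:d_L(t)\le\eps\}.$$
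A random sequence $L$ is always independent of $(R_t)$. In that case $\mu_t^L$ is the \emph{quenched} law, conditional on $L$, and $\bar\mu_t:=\E\mu_t^L$ is the \emph{annealed} law.

One obstruction to mixing is common to all rules. Each step preserves the sign with probability $1/n$, so $\E\sgn X_t=(2/n-1)^t$. Define the parity mixture
$$\nu_t(g):=\frac{1+(2/n-1)^t\sgn g}{n!},\qquad g\in\Sn.$$
For $n\ge2$ and every $L$, we then have
\begin{equation}\label{eq:floor}
\tfrac12\left(1-\tfrac2n\right)^t\ \le\ d_L(t)\ \le\ \tfrac12\left(1-\tfrac2n\right)^t+\dtv(\mu_t^L,\nu_t),
\end{equation}
and the same inequalities hold for annealed laws. A step of the shuffle maps $U$ to $U$ and $\nu_t$ to $\nu_{t+1}$. Hence $d_L(t)$ and $\dtv(\mu_t^L,\nu_t)$ are nonincreasing in $t$.

\begin{thm}\label{thm:main}
Fix $\eps\in(0,1)$. As $n\to\infty$,
$$
T_n(\eps)=\begin{cases}
(2+o(1))\,n & \text{if } \eps\ge0.012,\\[2pt]
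\left(\frac12\log\frac1{2\eps}+o(1)\right)n & \text{if } \eps\le \frac12e^{-6}.
\end{cases}
$$
For the remaining values of $\eps$, we have $(2-o(1))n\le T_n(\eps)\le 3n$ for large $n$.
\end{thm}

In particular, the least possible mixing time at the usual threshold $\eps=1/4$ is $(2+o(1))n$. The upper bounds come from the test case proposed in \cite{MPS}.

\begin{defi}
The \emph{random sweep} rule is given by $L_{(j-1)n+s}=h_j(s)$ for $j\ge1$ and $s\in[n]$, where $h_1,h_2,\ldots$ are independent uniform elements of $\Sn$.
\end{defi}

The constant
$$a:=\frac{1-7e^{-2}}4=0.01316\ldots$$
will measure the bias that one sweep leaves in the position of a single card.

\begin{thm}\label{thm:quenched}
Let $L$ be the random sweep rule.
\begin{enumerate}
\item For every fixed $\delta>0$,
$$\limsup_{n\to\infty}\E\left[d_L(\lceil(2+\delta)n\rceil)^2\right]\le\frac14\left(e^{-8}+\frac{(1+e^{-8})a^2}{1-a^2}\right)<1.3\cdot10^{-4}.$$
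\item We have $\E\left[\sup_{t\ge3n}\dtv(\mu_t^L,\nu_t)^2\right]\le n^{-1+o(1)}$.
\end{enumerate}
\end{thm}

By (1) and Markov's inequality, for large $n$ at least $99\%$ of the choices of orders give distance at most $1/4$ at time $\lceil(2+\delta)n\rceil$. By (2) and \eqref{eq:floor}, the quenched distance at time $t\ge 3n$ is $\frac12e^{-2t/n}+o(1)$ with high probability, and no rule does better. The next result shows that the constant $2$ cannot be improved.

\begin{thm}\label{thm:lower}
Fix $\delta\in(0,1)$.
\begin{enumerate}
\item We have $d_L(t)=1-o(1)$, uniformly over deterministic $L$ and $t\le(2-\delta)n$.
\item We have $\dtv(\bar\mu_t,U)=1-o(1)$, uniformly over random $L$ and $t\le(1-\delta)n$.
\end{enumerate}
\end{thm}

Hiding the orders saves one sweep. So deterministic and random rules do differ, though only in the constant.

\begin{thm}\label{thm:annealed}
Let $L$ be the random sweep rule.
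\begin{enumerate}
\item For every $\delta>0$ there is $c>0$ such that $\dtv(\bar\mu_t,U)\le1-c$ for all large $n$ and all $t\ge(1+\delta)n$.
\item We have $\sup_{t\ge2n}\dtv(\bar\mu_t,\nu_t)=o(1)$.
\end{enumerate}
\end{thm}

Our problem is related to the work on hitting time mixing by Jain--Sawhney \cite{JS} for random transpositions and by Shang--Shen--Zeng--Zhang \cite{SSZZ} for random $k$-cycles; see \cite{JN} for star transpositions. In those walks, the only obstructions to mixing are the untouched cards and the parity. The proofs in \cite{JS,SSZZ} compare the walk with a measure that has a Poisson number of planted fixed points, through partitions with a long first row or column, and then mark the cards one at a time. A sweep touches every card in $n$ steps, which suggests that the logarithm should disappear. The cyclic-to-random shuffle shows that touching every card is not enough: repeating the same order preserves a slowly decaying statistic.

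We now describe how the proof gets around this. Let
$$\sigma:=(n\,R_n)\cdots(2\,R_2)(1\,R_1)$$
be one sweep in the natural order, and let $\sigma'$ be an independent copy. We study the \emph{relative permutation} $\pi:=\sigma\sigma'^{-1}$, treating partitions with a long first row or column separately, as in \cite{JS,SSZZ}. For a partition $\lambda\vdash n$ with character $\chi_\lambda$, set
$$\alpha_\lambda:=\E\chi_\lambda(\pi),\qquad k(\lambda):=n-\max(\lambda_1,\lambda_1').$$
We call $k(\lambda)$ the \emph{depth} of $\lambda$. Averaging over the orders expresses the quenched $L^2$ distance through the numbers $\alpha_\lambda$. Our fixed-time input is the following, in which $\lambda^*$ is $\lambda$ without its first row and $d_{\lambda^*}$ is the corresponding dimension.

\begin{thm}\label{thm:sweep}
The following hold.
\begin{enumerate}
\item There is an absolute constant $C$ such that $0\le\alpha_\lambda\le\exp(Ck(\lambda)^{5/6})$ for all $n$ and all $\lambda\vdash n$.
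\item For every fixed $k\ge0$,
$$\sum_{\lambda_1=n-k}d_{\lambda^*}\,\alpha_\lambda\longrightarrow a^k,\qquad \sum_{\lambda_1=n-k}d_{\lambda^*}\,\alpha_{\lambda'}\longrightarrow e^{-4}a^k.$$
\end{enumerate}
\end{thm}

The first limit in (2) is the one given by a uniform permutation with a Poisson number of planted fixed points, of mean $a$. The main new step is (1), where the bound must be subexponential in the depth even though $d_\lambda$ can be of order $\sqrt{n!}\,e^{-O(\sqrt n)}$. We prove it by marking each position when the pointer passes it. The marked part is not uniform here, unlike in \cite{JS,SSZZ}. What we control is the number of cycles of $\pi$ that consist entirely of marked positions.

Several ingredients have earlier versions. The law of $\sigma$ was studied by Robbins--Bolker \cite{RB}, who found the one-card formula \eqref{eq:kernel}, and by Goldstein--Moews \cite{GM}. Couplings of a few cards with independent copies, as in Lemma~\ref{lem:indep}, appear in \cite{MPS,Pym}. Larsen--Shalev \cite{LS} showed that permutations with few cycles have small characters and that their classes mix in two steps. Lemma~\ref{lem:MN} and Theorem~\ref{thm:annealed}(2) are in that spirit. A comparable gain from re-randomizing the order of a sweep is known for coordinate descent \cite{LW}.

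\subsection{Future directions}

Theorem~\ref{thm:main} does not identify the constant for $\frac12e^{-6}<\eps<0.012$. Theorems~\ref{thm:quenched} and \ref{thm:lower} suggest the following statement about this range, which we have not proved.

\begin{conj}
For every $\delta\in(0,1)$ there is $c>0$ such that $\dtv(\mu_t^L,\nu_t)\ge c$ for all large $n$, all deterministic $L$ and all $t\le(3-\delta)n$.
\end{conj}

Our fast deterministic sequences are obtained by the probabilistic method. It would be interesting to write down an explicit one. We also do not know the exact optimal constant for annealed rules at a given $\eps$. For $\eps>\frac12e^{-4}$ it lies between $1$ and $2$.

\subsection{Notation}

We write $[n]=\{1,\ldots,n\}$ and $\beta:=1-1/n$. The number of fixed points of $g$ is $\Fix g$, and $(b)_k=b(b-1)\cdots(b-k+1)$. Fixed points count as cycles, and $|D|$ is the length of a cycle $D$. The rule \emph{visits} position $z$ at time $s$ if $L_s=z$. The letter $C$ denotes an absolute constant whose value may change, and $O_k(\cdot)$ allows dependence on $k$. The norms $\|\cdot\|$ and $\|\cdot\|_{\HS}$ are the operator and Hilbert--Schmidt norms.

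\subsection{Outline of the paper}

Section~\ref{sec:sweep} studies a single sweep and proves Theorem~\ref{thm:sweep}. Section~\ref{sec:upper} derives Theorems~\ref{thm:quenched} and \ref{thm:annealed}, and then Theorem~\ref{thm:main}. Section~\ref{sec:lower} proves the lower bounds of Theorem~\ref{thm:lower}.

\section{Approximating a single sweep}\label{sec:sweep}

\subsection{Fourier transform and representation-theoretic background}

The standard facts used here can be found in \cite{Dia,Sag}. For $\lambda\vdash n$, let $\rho_\lambda$ be the corresponding unitary irreducible representation, of dimension $d_\lambda$. Conjugating $\lambda$ multiplies $\chi_\lambda$ by the sign. The partitions of depth $0$ give the trivial and sign representations. For $k\ge1$ there are at most $e^{C\sqrt k}$ partitions of depth $k$, and each has $d_\lambda\ge n-1$ when $n\ge5$.

For a probability measure $\mu$ on $\Sn$, put $\widehat\mu(\lambda)=\sum_g\mu(g)\rho_\lambda(g)$ and
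$$\Delta(\mu):=\sum_{k(\lambda)\ge1}d_\lambda\|\widehat\mu(\lambda)\|_{\HS}^2.$$
Let $\theta$ be the mean of $\sgn$ under $\mu$. The Plancherel formula and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:plancherel}
4\,\dtv\Big(\mu,\frac{1+\theta\sgn}{n!}\Big)^2\le\Delta(\mu),\qquad
4\,\dtv(\mu,U)^2\le n!\sum_g\mu(g)^2-1=\theta^2+\Delta(\mu).
\end{equation}
Put $A_\lambda:=\E\rho_\lambda(\sigma)$. Since $\sigma$ and $\sigma'$ are independent,
\begin{equation}\label{eq:alphaHS}
\alpha_\lambda=\Tr(A_\lambda A_\lambda^*)=\|A_\lambda\|_{\HS}^2\ge0.
\end{equation}

\begin{lemma}\label{lem:op}
For every deterministic rule, the Fourier transform at $\lambda$ of $u$ consecutive steps has operator norm at most $e^{-k(\lambda)u/n}$.
\end{lemma}

\begin{proof}
One step has Fourier transform $\frac1n\sum_r\rho_\lambda((i\,r))$ for some $i$. This matrix is self-adjoint. By \cite{FOW}, its eigenvalues are $(1+c)/n$, where $c$ runs over the contents (column index minus row index) of the removable cells of $\lambda$. Since $1-\lambda_1'\le c\le\lambda_1-1$, its norm is at most $1-k(\lambda)/n$.
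\end{proof}

\begin{lemma}\label{lem:MN}
Let $\lambda\vdash n$ have depth $k\ge1$, let $m=\sqrt{2k}$, and let $\zeta\in(0,1)$. For every $g\in\Sn$,
$$|\chi_\lambda(g)|\le\zeta^{-k}\prod_{D\text{ cycle of }g}\left(1+m\zeta^{|D|}\right).$$
\end{lemma}

\begin{proof}
After conjugating $\lambda$ if necessary, assume $\lambda_1=n-k$. List the cycles of $g$ in any order. By the Murnaghan--Nakayama rule, $|\chi_\lambda(g)|$ is at most the number of ways to empty $\lambda$ by removing rim hooks of these lengths in turn.

At any stage, the rim hooks of length $\ell$ correspond to the cells of hook length $\ell$. Such cells lie in distinct rows and in distinct columns. At most one is in the first row. If $r$ of them are below the first row, then their rows contain at least $1+2+\cdots+r$ cells, so $r\le m$. The rim hook of a cell below the first row lies entirely below the first row. Hence the cycles removed in this second way have total length at most $k$. Summing over the set $\mathcal S$ of these cycles,
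$$|\chi_\lambda(g)|\le\sum_{\mathcal S:\ \sum_{D\in\mathcal S}|D|\le k}m^{|\mathcal S|}\le\zeta^{-k}\sum_{\mathcal S}\prod_{D\in\mathcal S}m\zeta^{|D|}.\qedhere$$
\end{proof}

\subsection{The marking scheme}

For $k\ge1$, set $\zeta_k:=\exp(-k^{-1/6})$. We will use the elementary bounds
\begin{equation}\label{eq:elem}
\sum_{\ell\ge1}\zeta_k^\ell\le k^{1/6},\qquad\sum_{\ell\ge1}\ell\zeta_k^\ell\le k^{1/3},\qquad\max_{\ell\ge1}\ell\zeta_k^{\ell/3}\le2k^{1/6}.
\end{equation}

Recall the effect of multiplying a permutation, on either side, by $(t\,r)$. Let $D$ be the cycle containing $t$. If $r\notin D$, then $D$ \emph{merges} with the cycle of $r$. If $r\in D$, we say that $D$ \emph{splits}, and we include the case $r=t$. As $r$ runs over $D$, the new cycle of $t$ takes each length $j\in\{1,\ldots,|D|\}$ exactly once. The other $|D|-j$ points of $D$, if there are any, form one cycle.

We mark position $t$ at the end of step $t$ of the sweep. At step $t$, the cycle under the pointer therefore contains an unmarked point. A merge cannot increase the number of fully marked cycles, and a split produces a piece of any given length with probability $O(1/n)$. The next proposition makes this quantitative.

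\begin{prop}\label{prop:marking}
Let $k\ge1$, $m=\sqrt{2k}$ and $\zeta=\zeta_k$. Then
\begin{equation}\label{eq:first}
\E\sum_{D\text{ cycle of }\sigma}\zeta^{|D|}\le2k^{1/6}.
\end{equation}
If moreover $k\le n$, then
\begin{equation}\label{eq:exp}
\E\prod_{D\text{ cycle of }\pi}\left(1+m\zeta^{|D|}\right)\le\exp(Ck^{5/6}).
\end{equation}
\end{prop}

\begin{proof}
Let $\sigma_t=(t\,R_t)\cdots(1\,R_1)$, and let $\Psi_t$ be the sum of $\zeta^{|D|}$ over the cycles $D\subseteq[t]$ of $\sigma_t$. Suppose step $t$ is a merge. If the merged cycle lies in $[t]$, then the cycle of $R_t$ lay in $[t-1]$ and was shorter. So $\Psi_t\le\Psi_{t-1}$ for every merge. A split adds at most the two terms coming from its pieces. Hence $\E\Psi_t\le\E\Psi_{t-1}+2k^{1/6}/n$ by \eqref{eq:elem}. Summing over $t$ gives \eqref{eq:first}.

For \eqref{eq:exp}, define $\sigma_t'$ from the independent sequence $(R_t')$, and put $\pi_t=\sigma_t\sigma_t'^{-1}$. Then $\pi_t=(t\,R_t)\,\pi_{t-1}\,(t\,R'_t)$. Write
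$$\varphi(\ell)=1+m\zeta^\ell,\qquad\Phi_t(g)=\prod_{\substack{D\text{ cycle of }g\\D\subseteq[t]}}\varphi(|D|),\qquad S=m\sum_{\ell\ge1}\zeta^\ell\le\sqrt2\,k^{2/3}.$$
The function $\varphi$ is decreasing and at least $1$. Fix $t$ and condition on $g:=\pi_{t-1}$. Put $g':=(t\,R_t)g$, so that $\pi_t=g'(t\,R_t')$. Let $D$ be the cycle of $t$ in $g'$, and let $\ell=|D|$.

\medskip\noindent\textbf{The second multiplication.}
Condition also on $g'$. If $R_t'\notin D$, then $\Phi_t(\pi_t)\le\Phi_{t-1}(g')$, by the same argument as for $\Psi_t$. If $R_t'\in D$, the pieces have lengths $j$ and $\ell-j$. They can both lie in $[t]$ only if $D\subseteq[t]$. In this case of a split, therefore,
$$\frac{\Phi_t(\pi_t)}{\Phi_{t-1}(g')}\le1+m\zeta^j+m\zeta^{\ell-j}\one\{j<\ell\}+m^2\zeta^\ell\one\{D\subseteq[t]\}.$$
Each $j\le\ell$ has probability $1/n$, so
\begin{equation}\label{eq:half2}
\E[\Phi_t(\pi_t)\mid g']\le\Phi_{t-1}(g')\left(1+\frac{2S}n+\frac{m^2\ell\zeta^\ell}n\one\{D\subseteq[t]\}\right).
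\end{equation}

\medskip\noindent\textbf{The first multiplication.}
In passing from $g$ to $g'$, a merge cannot increase $\Phi_{t-1}$. A split contributes at most one new factor, from the piece not containing $t$. Thus
\begin{equation}\label{eq:half1}
\E[\Phi_{t-1}(g')\mid g]\le\Phi_{t-1}(g)\,(1+S/n).
\end{equation}
It remains to bound the mean of $W:=\Phi_{t-1}(g')\,m^2\ell\zeta^\ell\,\one\{D\subseteq[t]\}$.

Suppose $D\subseteq[t]$ arose from a merge. The absorbed cycle lay in $[t-1]$ and had length less than $\ell$, and its factor has been lost. So $\Phi_{t-1}(g')\le\Phi_{t-1}(g)/\varphi(\ell)$. Using $1+x\ge x^{2/3}$ and \eqref{eq:elem},
$$W\le\Phi_{t-1}(g)\,m^{4/3}\ell\zeta^{\ell/3}\le Ck^{5/6}\,\Phi_{t-1}(g).$$

Suppose instead that $D$ arose from a split. Then $\Phi_{t-1}(g')\le(1+m)\Phi_{t-1}(g)$, and each value of $\ell$ has probability at most $1/n$. Since $k\le n$, the contribution of splits to $\E[W\mid g]$ is at most
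$$\Phi_{t-1}(g)\,\frac{(1+m)m^2}n\sum_{\ell\ge1}\ell\zeta^\ell\le\frac{Ck^{11/6}}n\,\Phi_{t-1}(g)\le Ck^{5/6}\,\Phi_{t-1}(g).$$

Combining these two bounds with \eqref{eq:half2} and \eqref{eq:half1}, we obtain
$$\E[\Phi_t(\pi_t)\mid\pi_{t-1}]\le\exp(Ck^{5/6}/n)\,\Phi_{t-1}(\pi_{t-1}).$$
Since $\Phi_0=1$ and $\Phi_n(\pi_n)$ is the product in \eqref{eq:exp}, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sweep}(1)]
Nonnegativity is \eqref{eq:alphaHS}, and the case of depth $0$ is trivial. For depth $k\ge1$, apply Lemma~\ref{lem:MN} to $\pi$ with $\zeta=\zeta_k$. We have $\zeta_k^{-k}=\exp(k^{5/6})$, so the claim follows from \eqref{eq:exp}.
\end{proof}

\subsection{Partitions with a long first row or column}

For bounded depth we follow finitely many cards. We begin with an arbitrary deterministic rule $L$, since Section~\ref{sec:lower} needs this generality. Fix a card $x$ and put $v_s(z)=\PP(X_s(x)=z)$. Then
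\begin{equation}\label{eq:onecard}
v_s(L_s)=\frac1n,\qquad v_s(z)=\beta v_{s-1}(z)+\frac1nv_{s-1}(L_s)\quad(z\ne L_s).
\end{equation}
Let $s_x\in\{1,2,\ldots,\infty\}$ be the time of the first visit to $x$. The second expression in \eqref{eq:onecard} is a convex combination, so induction gives
\begin{equation}\label{eq:max}
v_s(z)\le\frac1n\quad(s<s_x,\ z\ne x),\qquad v_s(z)\le\frac2n\quad(s\ge s_x,\ z\in[n]).
\end{equation}

\begin{lemma}\label{lem:indep}
Let $L$ be deterministic, let $t\le2n$, and let $x_1,\ldots,x_k$ be distinct. The law of
$$\big(X_t(x_1),\ldots,X_t(x_k),\sgn X_t\big)$$
is within total variation distance $O_k(1/n)$ of the product of its $k+1$ marginals.
\end{lemma}

\begin{proof}
This vector is a Markov chain. Compare it with the chain in which each coordinate is driven by its own independent copy of $(R_s)$. Suppose that the two chains agree before step $s$, with the cards at positions $y_1,\ldots,y_k$.

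If no $y_j$ equals $L_s$, consider the $k$ events that a given card jumps to $L_s$, together with the event that the sign is preserved. Each has probability $1/n$. They are disjoint in the first chain and independent in the second. So the step can be coupled with error $O_k(n^{-2})$.

If $y_j=L_s$, then in both chains, with probability $1-O_k(1/n)$, card $x_j$ jumps to a uniform position outside $\{y_1,\ldots,y_k\}$, the other cards stay, and the sign changes. So the step can be coupled with error $O_k(1/n)$.

By \eqref{eq:max}, a given card is under the pointer at step $s$ with probability at most $2/n$, except possibly for one value of $s$. The expected number of steps of the second kind is therefore at most $5k$. Summing the errors proves the lemma.
\end{proof}

We return to the sweep $L_s=s$. Solving \eqref{eq:onecard} gives
\begin{equation}\label{eq:kernel}
n\,\PP(\sigma(x)=y)=\beta^{x-1}+\beta^{n-y}-\beta^{x-1}\beta^{n-y}\one\{y\ge x\}.
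\end{equation}
Indeed, $v_{s-1}(s)$ equals $0$ for $s<x$, equals $\beta^{x-1}$ for $s=x$, and equals $\beta^{x-1}/n$ for $s>x$. Starting from $v_y(y)=1/n$ and inserting these values gives \eqref{eq:kernel}.

For $\xi,\eta\in[0,1]$, put $f=e^{-\xi}$ and $h=e^{\eta-1}$. Direct integration gives
$$\iint(f+h)^2=1-e^{-2}+2(1-e^{-1})^2,\qquad\iint_{\eta>\xi}fh(f+h)=(1-e^{-1})^2,\qquad\iint_{\eta>\xi}f^2h^2=\frac{1-3e^{-2}}4.$$
Hence
\begin{equation}\label{eq:a}
\sum_{x,y\in[n]}\PP(\sigma(x)=y)^2\longrightarrow\iint\left(f+h-fh\one\{\eta>\xi\}\right)^2=\frac{5-7e^{-2}}4=1+a.
\end{equation}

To pass from total variation to sums of squares, we need a pointwise bound.

\begin{lemma}\label{lem:sup}
For all sets $B_0,B\subseteq[n]$ of size $k$, we have $\PP(\sigma(B_0)=B)=O_k(n^{-k})$.
\end{lemma}

\begin{proof}
Put $F_t(B)=\PP(\sigma_t(B_0)=B)$, so that $F_t(B)=\frac1n\sum_rF_{t-1}((t\,r)B)$. Define weights by $w_0=\one_{B_0}$ and
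$$w_t(t)=\frac{kb_t+M_{t-1}}n,\qquad w_t(z)=w_{t-1}(z)+\frac{b_t}n\quad(z\ne t),$$
where $b_t:=w_{t-1}(t)$ and $M_t:=\sum_zw_t(z)$. We claim that $F_t(B)\le\prod_{z\in B}w_t(z)$. This is clear for $t=0$. If $t\notin B$, induction gives
$$F_t(B)\le\prod_{z\in B}w_{t-1}(z)+\sum_{r\in B}\frac{b_t}n\prod_{z\in B\setminus\{r\}}w_{t-1}(z)\le\prod_{z\in B}w_t(z).$$
If $t\in B$, we separate $r\in B$ from $r\notin B$ and obtain
$$F_t(B)\le\frac{kb_t+M_{t-1}}n\prod_{z\in B\setminus\{t\}}w_{t-1}(z)\le\prod_{z\in B}w_t(z).$$
This proves the claim.

Now $b_t=\one_{B_0}(t)+\frac1n\sum_{s<t}b_s$, so $\sum_{t\le n}b_t\le ek$. Also $M_t\le(1+1/n)M_{t-1}+kb_t/n$, so $M_t=O_k(1)$ for $t\le n$. Therefore $w_n(z)\le(kb_z+M_{z-1}+\sum_tb_t)/n=O_k(1/n)$ for every $z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sweep}(2)]
Fix $i\in\{0,1\}$. For $k$-tuples $\mathbf x,\mathbf y$ with distinct entries, put
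$$q(\mathbf x,\mathbf y)=\E\left[(\sgn\sigma)^i\,\one\{\sigma\mathbf x=\mathbf y\}\right],\qquad\tilde q(\mathbf x,\mathbf y)=\left(\tfrac2n-1\right)^{ni}\prod_{j=1}^k\PP(\sigma(x_j)=y_j).$$
A point $y$ is fixed by $\pi$ exactly when $\sigma$ and $\sigma'$ send the same card to $y$. Thus
$$\E\left[(\sgn\pi)^i(\Fix\pi)_k\right]=\sum_{\mathbf x,\mathbf y}q(\mathbf x,\mathbf y)^2.$$
By Lemma~\ref{lem:sup} and \eqref{eq:kernel}, both $q$ and $\tilde q$ are $O_k(n^{-k})$. By Lemma~\ref{lem:indep}, we have $\sum_{\mathbf y}|q-\tilde q|=O_k(1/n)$ for each $\mathbf x$. So replacing $q$ by $\tilde q$ changes the sum by $O_k(1/n)$. Allowing repeated entries in the sum of $\tilde q^2$ changes it by another $O_k(1/n)$. By \eqref{eq:a},
\begin{equation}\label{eq:poisson}
\E\left[(\sgn\pi)^i(\Fix\pi)_k\right]\longrightarrow e^{-4i}(1+a)^k.
\end{equation}

The function $(\Fix g)_k$ is the character of the action on $k$-tuples with distinct entries. For $n\ge2k$, Young's rule gives
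$$(\Fix g)_k=\sum_{r=0}^k\binom kr\sum_{\lambda_1=n-r}d_{\lambda^*}\chi_\lambda(g).$$
The same multiplicities give the Fourier transform of the planted measure in \cite{JS,SSZZ}. Multiply this identity by $(\sgn g)^i$, set $g=\pi$, and take expectations. Since $(1+a)^k=\sum_r\binom kra^r$, both limits follow from \eqref{eq:poisson} by induction on $k$.
\end{proof}

\section{From a single sweep to linear time mixing}\label{sec:upper}

\subsection{Averaging over the orders}

Throughout this subsection and the next, $L$ is the random sweep rule. A sweep in the order $h(1),\ldots,h(n)$ has the law of $h\sigma h^{-1}$. Its Fourier transform is $A_\lambda^h:=\rho_\lambda(h)A_\lambda\rho_\lambda(h)^{-1}$.

\begin{lemma}\label{lem:schur}
If $t=jn+u$ with integers $j,u\ge0$, then
$$\E\Delta(\mu_t^L)\le\sum_{k(\lambda)\ge1}e^{-2k(\lambda)u/n}\,d_\lambda^2\left(\frac{\alpha_\lambda}{d_\lambda}\right)^j.$$
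\end{lemma}

\begin{proof}
For uniform $h$, Schur's lemma and \eqref{eq:alphaHS} give $\E[(A_\lambda^h)^*A_\lambda^h]=(\alpha_\lambda/d_\lambda)\,\mathrm{Id}$. Hence
$$\E\|A_\lambda^hY\|_{\HS}^2=\frac{\alpha_\lambda}{d_\lambda}\|Y\|_{\HS}^2$$
for every fixed matrix $Y$. Apply this successively to $h_j,\ldots,h_1$, and use $\|\mathrm{Id}\|_{\HS}^2=d_\lambda$. The last $u$ steps are handled by Lemma~\ref{lem:op}.
\end{proof}

We have $\alpha_\lambda/d_\lambda\le\|A_\lambda\|^2$. So Lemma~\ref{lem:op}, Theorem~\ref{thm:sweep}(1) and the bound $d_\lambda\ge n-1$ give, for depth $k\ge1$ and $n\ge5$,
\begin{equation}\label{eq:ratio}
\frac{\alpha_\lambda}{d_\lambda}\le e^{Ck^{5/6}}\min\left(e^{-2k},\frac1n\right).
\end{equation}
For every fixed $K>0$, splitting the following sum at $k=\log n$ shows that
\begin{equation}\label{eq:sum}
\sum_{k\ge1}e^{Kk^{5/6}}\min\left(e^{-2k},\frac1n\right)\le n^{-1+o(1)}.
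\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:quenched}]
For (1), take $t=\lceil(2+\delta)n\rceil$ and $j=2$ in Lemma~\ref{lem:schur}. This gives
$$\E\Delta(\mu_t^L)\le\sum_{k\ge1}e^{-2\delta k}\sum_{k(\lambda)=k}\alpha_\lambda^2.$$
By Theorem~\ref{thm:sweep}(1), the $k$-th term is at most $\exp(Ck^{5/6}-2\delta k)$. This bound is summable and does not depend on $n$.

Now fix $k$. The partitions of depth $k$ are among those with $\lambda_1=n-k$ and their conjugates. Since $\alpha_\lambda\ge0$ and $d_{\lambda^*}\ge1$, Theorem~\ref{thm:sweep}(2) gives
$$\sum_{k(\lambda)=k}\alpha_\lambda^2\le\Big(\sum_{\lambda_1=n-k}d_{\lambda^*}\alpha_\lambda\Big)^2+\Big(\sum_{\lambda_1=n-k}d_{\lambda^*}\alpha_{\lambda'}\Big)^2\longrightarrow(1+e^{-8})a^{2k}.$$
By dominated convergence,
$$\limsup_{n\to\infty}\E\Delta(\mu_t^L)\le\frac{(1+e^{-8})a^2}{1-a^2}.$$
We also have $(1-2/n)^{2t}\le e^{-8}$, so (1) follows from \eqref{eq:plancherel}. For the numerical value, $e^{-8}<3.36\cdot10^{-4}$, and the last display is less than $1.74\cdot10^{-4}$.

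For (2), take $j=3$ and $u=0$ in Lemma~\ref{lem:schur}. By Theorem~\ref{thm:sweep}(1), \eqref{eq:ratio} and \eqref{eq:sum},
$$\E\Delta(\mu_{3n}^L)\le\sum_{k(\lambda)\ge1}\alpha_\lambda^2\cdot\frac{\alpha_\lambda}{d_\lambda}\le n^{-1+o(1)}.$$
Now use \eqref{eq:plancherel} and the monotonicity of $\dtv(\mu_t^L,\nu_t)$.
\end{proof}

\subsection{The annealed shuffle}

\begin{proof}[Proof of Theorem~\ref{thm:annealed}]
Under the annealed law, $X_n$ is conjugation invariant and has the cycle type of $\sigma$. The later steps are independent of $X_n$. Define a class function by
$$Z(g):=\sup_{k\ge1}\ k^{-1/3}\sum_{D\text{ cycle of }g}\zeta_k^{|D|}.$$
Since $\zeta_k$ increases with $k$, we may group the values of $k$ dyadically. Then \eqref{eq:first} gives
$$\E Z(X_n)\le\sum_{i\ge0}2^{-(i-1)/3}\cdot2\cdot2^{i/6}\le C.$$
Fix $K\ge1$, and call a conjugacy class $\mathcal C$ \emph{good} if $Z\le K$ on it. The class of $X_n$ is good with probability at least $1-C/K$. By Lemma~\ref{lem:MN}, every good class satisfies
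\begin{equation}\label{eq:good}
|\chi_\lambda(\mathcal C)|\le\exp\left((1+\sqrt2K)\,k(\lambda)^{5/6}\right)\qquad\text{for all }\lambda\vdash n.
\end{equation}

Let $\mu_t^{\mathcal C}$ be the annealed law of $X_t$ given $X_n\in\mathcal C$, where $n\le t\le2n$. The product of the steps $n+1,\ldots,t$ is conjugation invariant, so its Fourier transform is a scalar $\gamma_\lambda$. Therefore
$$\Delta(\mu_t^{\mathcal C})=\sum_{k(\lambda)\ge1}|\chi_\lambda(\mathcal C)|^2|\gamma_\lambda|^2.$$

For (2), take $t=2n$. By the Cauchy--Schwarz inequality, $|\gamma_\lambda|^2=|\Tr A_\lambda|^2/d_\lambda^2\le\alpha_\lambda/d_\lambda$. By \eqref{eq:ratio}, \eqref{eq:sum} and \eqref{eq:good}, we get $\Delta(\mu_{2n}^{\mathcal C})=o(1)$ uniformly over good classes. So by \eqref{eq:plancherel}, $\mu_{2n}^{\mathcal C}$ is within $o(1)$ of the parity mixture with the same mean sign. The average of these mixtures over all classes is $\nu_{2n}$. Hence $\dtv(\bar\mu_{2n},\nu_{2n})\le C/K+o(1)$, and we let $K\to\infty$. The steps after time $2n$ are independent of $X_{2n}$, so the same bound holds for all $t\ge2n$.

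For (1), we may assume $t\le2n$, by (2). Choose an absolute constant $K$ for which the good classes have probability at least $1/2$. Lemma~\ref{lem:op} gives $|\gamma_\lambda|\le e^{-\delta k(\lambda)}$. By \eqref{eq:good}, $\Delta(\mu_t^{\mathcal C})$ is then bounded in terms of $\delta$ alone for good $\mathcal C$.

Let $p$ be the density, with respect to $U$, of the law of $X_t$ given that the class of $X_n$ is good. By \eqref{eq:plancherel} and convexity, the second moment of $p$ is at most some $M=M(\delta)$. The Paley--Zygmund inequality gives $U(p\ge1/2)\ge1/(4M)$. On this set the density of $\bar\mu_t$ is at least $1/4$. Hence $\dtv(\bar\mu_t,U)\le1-1/(16M)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:lower}]
Theorem~\ref{thm:lower}(1) gives $T_n(\eps)\ge(2-o(1))n$. The lower bound in \eqref{eq:floor} gives $T_n(\eps)\ge(\frac12\log\frac1{2\eps}-o(1))n$.

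Since $1.3\cdot10^{-4}<0.012^2$, Theorem~\ref{thm:quenched}(1) provides, for each $\delta>0$ and all large $n$, a deterministic $L$ with $d_L(\lceil(2+\delta)n\rceil)\le0.012$. This proves the first case.

Theorem~\ref{thm:quenched}(2) and \eqref{eq:floor} provide a deterministic $L$ with $d_L(t)\le\frac12e^{-2t/n}+o(1)$, uniformly over $t\ge3n$. This proves the other two upper bounds.
\end{proof}

\section{Lower bounds for arbitrary rules}\label{sec:lower}

We turn to Theorem~\ref{thm:lower}. The point is that a card whose starting position is visited late remains biased until nearly every position has been visited again.

\begin{prop}\label{prop:bias}
For every $\delta\in(0,1)$ there is $c>0$ with the following property. Let $K$ be fixed, and let $n$ be large in terms of $\delta$ and $K$. For every deterministic $L$ and every $t\le(2-\delta)n$, there are $K$ distinct cards $x$ such that the law of $X_t(x)$ is at total variation distance at least $c$ from the uniform law on $[n]$.
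\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:lower}, assuming Proposition~\ref{prop:bias}]
For (1), let $x_1,\ldots,x_K$ be the cards given by the proposition. Choose sets $B_j\subseteq[n]$ with $\PP(X_t(x_j)\in B_j)\ge|B_j|/n+c$, and put
$$N(g)=\sum_{j=1}^K\one\{g(x_j)\in B_j\}.$$
The means of $N$ under $\mu_t^L$ and $U$ differ by at least $cK$. Both variances are at most $K/4+O_K(1/n)$. For $\mu_t^L$, this follows from Lemma~\ref{lem:indep} with two cards. Chebyshev's inequality gives $d_L(t)\ge1-2/(c^2K)-o(1)$. Now let $K\to\infty$.

For (2), condition on $L$. At least $\delta n$ positions are unvisited at time $t$. The number of these that are also missed by $R_1,\ldots,R_t$ has mean at least $\delta n\beta^n\ge\delta n/4$. Changing one $R_s$ changes this number by at most $1$, so its variance is at most $n$ by the Efron--Stein inequality. Thus $\Fix X_t\ge\delta n/8$ with probability $1-o(1)$, uniformly in $L$. Under $U$, the number of fixed points has mean $1$.
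\end{proof}

It remains to prove Proposition~\ref{prop:bias}. Fix $L$ and a card $x$, and let $v_s$ and $s_x$ be as in \eqref{eq:onecard} and \eqref{eq:max}. Put
$$u_s(z):=\beta^{-s}\big(nv_s(z)-1\big),\qquad H_s:=-\frac1{n-1}\sum_{r=1}^su_{r-1}(L_r).$$
Then \eqref{eq:onecard} becomes
$$u_s(L_s)=0,\qquad u_s(z)=u_{s-1}(z)-(H_s-H_{s-1})\quad(z\ne L_s).$$
Consequently,
\begin{equation}\label{eq:clock}
u_s(z)=\begin{cases}
H_r-H_s&\text{if $r$ is the last visit to $z$ up to time $s$},\\
-1-H_s&\text{if $z\ne x$ has not been visited by time $s$}.
\end{cases}
\end{equation}
By \eqref{eq:max}, $H$ is nonnegative and nondecreasing on $[0,s_x)$. For $1\le s<s_x$, its increments satisfy
\begin{equation}\label{eq:increment}
(n-1)(H_s-H_{s-1})=\begin{cases}
H_{s-1}-H_r&\text{if the previous visit to $L_s$ was at time $r$},\\
1+H_{s-1}&\text{if $s$ is the first visit to $L_s$}.
\end{cases}
\end{equation}
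Define the \emph{width} of an interval of times $I\subseteq[1,s_x)$ to be $H_{\max I}-H_{\min I}$. The next lemma shows that $H$ cannot stay nearly constant while many positions are visited.

\begin{lemma}\label{lem:window}
For every $\delta\in(0,1)$ there is $\eta>0$ such that the following holds for large $n$. If $s_x\le2n$, then fewer than $\delta n/2$ distinct positions are visited during any interval $I\subseteq[1,s_x)$ of width at most $\eta$.
\end{lemma}

\begin{proof}
We first describe how to go one interval back in time. Suppose $I$ has width at most $\eta_1$, and $N$ distinct positions are visited during $I$. Let $\eta_2\in(0,1)$. For each of these positions, consider its first visit within $I$. At least $N-1$ of these visits occur at times $s>\min I$.

The increments of $H$ at these times sum to at most $\eta_1$. So at most $n\eta_1/\eta_2$ of the increments exceed $\eta_2/(n-1)$. Consider any other such time $s$. Since $\eta_2<1$, \eqref{eq:increment} shows that $L_s$ had a previous visit, at a time $r<\min I$ with
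$$H_r\ge H_{s-1}-\eta_2\ge H_{\min I}-\eta_2.$$
The set $I'=\{1\le r<\min I:H_r\ge H_{\min I}-\eta_2\}$ is an interval. It precedes $I$ and has width at most $\eta_2$. We have shown that at least $N-1-n\eta_1/\eta_2$ distinct positions are visited during $I'$.

Now put $J=\lceil8/\delta\rceil+1$, $\kappa=\delta/(8J)$ and $\eta=\kappa^J$. Suppose that at least $\delta n/2$ positions are visited during an interval of width at most $\eta$. Apply the step above $J-1$ times, with the successive widths $\kappa^J,\kappa^{J-1},\ldots,\kappa$. We obtain $J$ disjoint intervals in $[1,2n]$. During each of them, at least
$$\frac{\delta n}2-J(1+\kappa n)\ge\frac{\delta n}4$$
positions are visited, once $n$ is large. Their total length is then at least $J\delta n/4>2n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bias}]
Choose the $K$ positions with the largest first visit times, breaking ties arbitrarily. At most $n-K$ positions are visited in the first $n-K$ steps, so each chosen $x$ has $s_x>n-K$. Fix such an $x$.

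If $s_x>t$, then $\PP(X_t(x)=x)\ge\beta^{2n}\ge1/16$, and the law of $X_t(x)$ is far from uniform.

Suppose that $s_x\le t$. By the choice of $x$, fewer than $K$ positions are unvisited at time $t$. At most $t-s_x+1\le(1-\delta)n+K$ positions are visited during $[s_x,t]$. So for at least $\delta n-2K$ positions $z$, the last visit $r(z)$ up to time $t$ exists and lies in $[1,s_x)$. For these positions, \eqref{eq:clock} gives
$$u_t(z)=H_{r(z)}-H_t.$$

Take $\eta$ from Lemma~\ref{lem:window}. The times $r\in[1,s_x)$ with $|H_r-H_t|\le\eta/2$ form an interval of width at most $\eta$, possibly empty. Fewer than $\delta n/2$ positions are visited during it. Hence $|u_t(z)|>\eta/2$ for at least $\delta n/2-2K\ge\delta n/4$ positions $z$. It follows that
$$\frac12\sum_z\Big|v_t(z)-\frac1n\Big|=\frac{\beta^t}{2n}\sum_z|u_t(z)|\ge\frac{\delta\eta}{256}.$$
This bound depends only on $\delta$, as required.
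\end{proof}

\begin{thebibliography}{99}

\bibitem{AD} D.~Aldous and P.~Diaconis, Shuffling cards and stopping times, \emph{Amer. Math. Monthly} 93 (1986), 333--348.

\bibitem{Dia} P.~Diaconis, \emph{Group Representations in Probability and Statistics}, Institute of Mathematical Statistics, 1988.

\bibitem{DS} P.~Diaconis and M.~Shahshahani, Generating a random permutation with random transpositions, \emph{Z. Wahrsch. Verw. Gebiete} 57 (1981), 159--179.

\bibitem{FOW} L.~Flatto, A.~M.~Odlyzko and D.~B.~Wales, Random shuffles and group representations, \emph{Ann. Probab.} 13 (1985), 154--178.

\bibitem{Gan} M.~Ganapathy, Robust mixing, \emph{Electron. J. Probab.} 12 (2007), 262--299.

\bibitem{GM} D.~Goldstein and D.~Moews, The identity is the most likely exchange shuffle for large $n$, \emph{Aequationes Math.} 65 (2003), 3--30.

\bibitem{JN} Vanshika Jain and E.~Nestoridi, Hitting-time mixing for the star transposition shuffle, arXiv:2608.13727, 2026.

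\bibitem{JS} Vishesh Jain and M.~Sawhney, Hitting time mixing for the random transposition walk, arXiv preprint, 2024.

\bibitem{LS} M.~Larsen and A.~Shalev, Characters of symmetric groups: sharp bounds and applications, \emph{Invent. Math.} 174 (2008), 645--687.

\bibitem{LW} C.-P.~Lee and S.~J.~Wright, Random permutations fix a worst case for cyclic coordinate descent, \emph{IMA J. Numer. Anal.} 39 (2019), 1246--1275.

\bibitem{Mir} I.~Mironov, (Not so) random shuffles of RC4, \emph{Advances in Cryptology -- CRYPTO 2002}, Lecture Notes in Comput. Sci. 2442, Springer, 2002, 304--319.

\bibitem{MPS} E.~Mossel, Y.~Peres and A.~Sinclair, Shuffling by semi-random transpositions, \emph{Proc. 45th IEEE Symposium on Foundations of Computer Science}, 2004, 572--581.

\bibitem{Pym} R.~Pymar, Partial mixing of semi-random transposition shuffles, arXiv preprint, 2013.

\bibitem{RB} D.~P.~Robbins and E.~D.~Bolker, The bias of three pseudo-random shuffles, \emph{Aequationes Math.} 22 (1981), 268--292.

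\bibitem{Sag} B.~E.~Sagan, \emph{The Symmetric Group}, 2nd ed., Springer, 2001.

\bibitem{SZ} L.~Saloff-Coste and J.~Z\'u\~niga, Convergence of some time inhomogeneous Markov chains via spectral techniques, \emph{Stochastic Process. Appl.} 117 (2007), 961--979.

\bibitem{SSZZ} C.~Shang, J.~Shen, J.~Zeng and X.~Zhang, Hitting time mixing for random $k$-cycles, arXiv preprint, July 2026.

\end{thebibliography}

\end{document}
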